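\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\ISO}{\mathrm{ISO}}
\newcommand{\Iprod}[2]{\langle{#1},{#2}\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title{\bf Doubly Stochastic Matrices, Sums-of-Squares Proofs, and the
  Graph Isomorphism Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A solution to the Sherali-Adams relaxation of the graph isomorphism
problem is a sequence of doubly stochastic matrices. We observe that
deleting their singular values smaller than one leaves a solution, and
we show by a short eigenvector computation that the new solution has a
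positive semidefinite moment matrix. This gives an elementary proof of
the theorem of Atserias and Fijalkow that Sherali-Adams simulates
Sums-of-Squares on graph isomorphism. Degree~$2d$ is simulated in
degree~$3d$, which is the optimal bound of Roberson and Seppelt. The
only results used are Farkas' Lemma, the spectral theorem and the
singular value decomposition.
\end{abstract}

\section{Introduction} \label{sec:introduction}

An isomorphism between two graphs is a $0/1$-solution of a system of
quadratic equations, and there are two standard ways of relaxing such
a system. The Sherali-Adams (SA) hierarchy~\cite{SA} produces linear
programs. The Lasserre or Sums-of-Squares (SOS)
hierarchy~\cite{Lasserre} produces semidefinite programs, and is in
general much stronger. The main result of Atserias and
Fijalkow~\cite[Theorem~6.3]{AF} is that this advantage disappears for
graph isomorphism: for some constant~$c$, whenever SOS proves in
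degree~$2d$ that two graphs are not isomorphic, SA proves it in
degree~$cd$.

We know of two proofs of this collapse. The original one implements
the ellipsoid method in fixed-point logic with counting, deduces that
the feasibility of semidefinite programs is expressible in
bounded-variable infinitary counting logic, and concludes by the
correspondence between that logic and the SA
hierarchy~\cite{AM,Malkin}. The second is due to Roberson and
Seppelt~\cite{RS}, who showed that~$c=3$ suffices and is optimal. They
use the same correspondence, and pass by a theorem of
Dvo\v{r}\'ak~\cite{Dvorak} to homomorphism counts from graphs of
treewidth less than~$3d$. Equality of these counts gives an isomorphism
of matrix algebras, this gives a completely positive map, and the Choi
matrix of the map gives a solution to the semidefinite program.
For~$d=1$ the last steps go back to Man\v{c}inska, Roberson and
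Varvitsiotis~\cite{MRV}.

Our contribution is a direct proof of the collapse, with~$c=3$. It
needs no logic, Weisfeiler-Leman colouring, homomorphism counts or
theory of matrix algebras. It also turns any given SA solution into a
Lasserre solution by an explicit rule, as asked for at the end
of~\cite{AF}. We do not reprove the other results of those papers,
such as the definability theorems of~\cite{AF} and the lower bound
of~\cite{RS}. The argument has two steps.

\subsection{Deleting the small singular values}

An SA solution has one doubly stochastic matrix~$X_r$ for each
degree~$r$. Like isomorphisms, solutions can be composed and reversed,
so replacing each~$X_r$ by~$(X_rX_r^T)^jX_r$ gives another solution.
As~$j$ grows, the singular values smaller than one vanish. In the
limit, corresponding left and right singular vectors agree across
every non-zero entry of the matrix.

The analysis of a doubly stochastic matrix through its connected
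blocks comes from the theory of fractional
isomorphism~\cite{Tinhofer,RSU}, and the products~$(XX^T)^jX$ appear in
the work of Grohe and Otto~\cite[Section~3]{GO}. The limit is uniform
on each block, so it has the same form as the familiar solutions that
are uniform on Weisfeiler-Leman colour classes~\cite{AM,Malkin,GO}.

\subsection{Positivity of the moment matrix}

Read the singular vectors in degree~$2d$ as square matrices~$A_i$
and~$B_i$ indexed by~$d$-tuples. The moment matrix of the limit
is~$\sum_i A_i \otimes B_i$. We show that a unit eigenvector~$W$ with
eigenvalue~$\lambda \neq 0$, also read as a matrix,
satisfies~$A_iW = WB_i$. It follows that
\[
\lambda = \sum_i \Iprod{A_iW}{WB_i} = \sum_i \|A_iW\|^2 \geq 0.
\]
This computation replaces the algebra isomorphisms and completely
positive maps of~\cite{MRV,RS}. It is modelled on the averaging
argument that produces intertwiners in the proof of Schur's
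orthogonality relations; see~\cite{Higman} for these relations in
coherent algebras. In our setting the intertwining identity can be
read off from the SA constraints of degree~$3d$.

Both steps are carried out in Section~\ref{sec:lifting}, and the
collapse is deduced in Section~\ref{sec:isomorphism}.

\section{Preliminaries} \label{sec:preliminaries}

\paragraph{Vectors and matrices}

All vectors and matrices are real. We
write~$\Iprod{A}{B} = \sum_{s,t} A(s,t)B(s,t)$
and~$\|A\|^2 = \Iprod{A}{A}$. A matrix is \emph{doubly stochastic} if
its entries are non-negative and each row and column sums to one. Every
matrix has a \emph{singular value
decomposition}~$\sum_i \sigma_i a_ib_i^T$, where each~$\sigma_i$ is
positive and each of the families~$(a_i)$ and~$(b_i)$ is orthonormal.
\emph{Farkas' Lemma} says that if a vector lies outside the cone
generated by finitely many given vectors, then some linear functional
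is negative on it and non-negative on the generators.

\paragraph{Equations and proofs}

We follow the definitions of~\cite{AF}. Let~$G$ and~$H$ be finite
graphs with non-empty vertex sets~$U$ and~$V$. The atomic
type~$\tp_G(u_1,u_2)$ records whether~$u_1$ and~$u_2$ are equal and
whether they are adjacent. The system~$\ISO(G,H)$ has variables~$x_{u,v}$
for~$u \in U$ and~$v \in V$, and equations
\begin{align}
\textstyle\sum_{v \in V} x_{u,v} - 1 &= 0 && \text{for } u \in U, \label{eq:row} \\
\textstyle\sum_{u \in U} x_{u,v} - 1 &= 0 && \text{for } v \in V, \label{eq:col} \\
x_{u_1,v_1}x_{u_2,v_2} &= 0 && \text{whenever } \tp_G(u_1,u_2) \neq \tp_H(v_1,v_2). \label{eq:type}
\end{align}
Let~$Q$ consist of~$q$ and~$-q$ for each equation~$q=0$ of the system,
together with the Boolean axioms~$1$, $x$, $1-x$ and~$\pm(x^2-x)$ for
each variable~$x$. A \emph{degree-$k$ proof} that~$G$ and~$H$ are not
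isomorphic is a polynomial identity
\begin{equation} \label{eq:proof}
\sum_{q \in Q} q s_q = -1
\end{equation}
in which every~$qs_q$ has degree at most~$k$. It is an \emph{SOS proof}
if each~$s_q$ is a sum of squares. It is an \emph{SA proof} if
each~$s_q$ is a non-negative combination of
products~$\prod_{x \in J} x \prod_{x \in K}(1-x)$, where~$J$ and~$K$
are sets of variables.

\paragraph{Sherali-Adams solutions}

A \emph{degree-$k$ SA solution} for~$(G,H)$ is a linear functional~$F$
on the polynomials of degree at most~$k$ such that~$F(1)=1$,
$F(m) \geq 0$ and~$F(qm)=0$. Here~$m$ ranges over the monomials
and~$q=0$ over the equations of~$\ISO(G,H)$, subject to the degree
bound. The following is the usual linear programming duality.

\begin{lemma} \label{lem:duality}
If there is no degree-$k$ SA proof that~$G$ and~$H$ are not isomorphic,
then there is a degree-$k$ SA solution for~$(G,H)$.
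\end{lemma}

\begin{proof}
Consider the products~$qm$ of degree at most~$k$ with~$q \in Q$ and~$m$
a multilinear monomial. The cone they generate does not contain~$-1$,
so by Farkas' Lemma some linear functional~$L$ with~$L(1)=1$ is
non-negative on all of them. It vanishes on~$qm$ when~$q$ and~$-q$ are
both in~$Q$.

For each monomial~$m$ put~$F(m) = L(\bar m) \geq 0$, where~$\bar m$ is
the product of the distinct variables of~$m$. If~$x$ is a variable
and~$m$ is multilinear of degree less than~$k$, then~$F(xm) = L(xm)$:
either~$xm$ is multilinear, or~$xm-m = (x^2-x)(m/x)$. Now let~$m$ be any
monomial with~$\deg(qm) \leq k$. For~$q$ as in~\eqref{eq:row}
or~\eqref{eq:col} we get~$F(qm) = F(q\bar m) = L(q \bar m) = 0$.
For~$q$ as in~\eqref{eq:type} we get~$F(qm) = F(qm') = L(qm') = 0$,
where~$m'$ is~$\bar m$ with the variables of~$q$ removed.
\end{proof}

For tuples~$s \in U^r$ and~$t \in V^r$
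write~$x_{s,t} = \prod_{i=1}^r x_{s_i,t_i}$. Every monomial of
degree~$r$ has this form, uniquely up to a simultaneous permutation of
the coordinates of~$s$ and~$t$.

\begin{lemma} \label{lem:basic}
Let~$F$ be a degree-$k$ SA solution and let~$p$ be a polynomial. The
following hold whenever all the polynomials involved have degree at
most~$k$:
\begin{enumerate} \itemsep=0pt
\item $\sum_{t \in V^r} F(x_{s,t}\,p) = F(p)$ for~$s \in U^r$,
  and~$\sum_{s \in U^r} F(x_{s,t}\,p) = F(p)$ for~$t \in V^r$,
\item if~$m$ is a monomial and~$F(m)=0$, then~$F(mp)=0$,
\item $F((x^2-x)p)=0$ for every variable~$x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~1, apply~\eqref{eq:row} or~\eqref{eq:col} once for each coordinate.
For~2, we may assume that~$p$ is a monomial~$x_{s,t}$. Then~$F(mp)$ is
one of the non-negative terms of~$\sum_{t'} F(x_{s,t'}\,m) = F(m) = 0$.
For~3, we have~$F(x_{u,v}\,p) = \sum_{v'} F(x_{u,v'}x_{u,v}\,p)$, and
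the terms with~$v' \neq v$ vanish by~\eqref{eq:type}.
\end{proof}

\paragraph{Solutions as matrices}

The \emph{matrices of}~$F$ are the~$U^r \times V^r$ matrices given
by~$X_r(s,t) = F(x_{s,t})$ for~$0 \leq r \leq k$. They are doubly
stochastic by Lemma~\ref{lem:basic}(1). Writing concatenation of tuples
as juxtaposition, the definition of a solution says exactly that~$X_0=1$,
that all entries are non-negative, and that:
\begin{enumerate} \itemsep=0pt
\item[(S1)] $X_r(s,t)$ is invariant under simultaneous permutations of
  the coordinates of~$s$ and~$t$,
\item[(S2)] for~$r<k$, we have~$\sum_v X_{r+1}(su,tv) = X_r(s,t)$ for
  every~$u \in U$, and~$\sum_u X_{r+1}(su,tv) = X_r(s,t)$ for
  every~$v \in V$,
\item[(S3)] for~$r \geq 2$, if~$X_r(s,t) \neq 0$
  then~$\tp_G(s_1,s_2) = \tp_H(t_1,t_2)$.
\end{enumerate}
We identify a solution with its sequence of matrices.

\section{Lifting Sherali-Adams Solutions} \label{sec:lifting}

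In this section we turn an arbitrary SA solution into one that also
satisfies the semidefinite constraints.

\begin{theorem} \label{thm:lifting}
Let~$d$ be a positive integer and let~$(X_r)$ be a degree-$3d$ SA
solution for~$(G,H)$. Then the limits
\[
\hat X_r = \lim_{j \to \infty} (X_rX_r^T)^jX_r
\]
exist and form a degree-$3d$ SA solution~$\hat F$ for~$(G,H)$.
Moreover,~$\hat F(qp^2) \geq 0$ for every~$q \in Q$ and every
polynomial~$p$ with~$\deg(qp^2) \leq 2d$.
\end{theorem}

\subsection{Products and limits}

\begin{lemma} \label{lem:product}
Let~$(X_r)$ and~$(Y_r)$ be degree-$k$ SA solutions for~$(G,H)$
and~$(H,K)$, respectively. Then~$(X_r^T)$ is one for~$(H,G)$,
and~$(X_rY_r)$ is one for~$(G,K)$.
\end{lemma}

\begin{proof}
The conditions are symmetric in the two graphs, which gives the first
claim. Products clearly inherit~$X_0=1$, non-negativity and~(S1).
If~$(X_rY_r)(s,w) \neq 0$, then~$X_r(s,t)$ and~$Y_r(t,w)$ are both
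non-zero for some~$t$, which gives~(S3). For~(S2), with~$z$ ranging over
the vertices of~$K$,
\[
\sum_z (X_{r+1}Y_{r+1})(su,wz) = \sum_{t,v} X_{r+1}(su,tv)\,Y_r(t,w)
= \sum_t X_r(s,t)\,Y_r(t,w).
\]
The other half of~(S2) follows by transposition.
\end{proof}

\begin{lemma} \label{lem:limit}
If~$X$ is doubly stochastic, then~$\hat X = \lim_{j} (XX^T)^jX$ exists
and can be written as~$\sum_i a_ib_i^T$, where~$a_i(s) = b_i(t)$ for
every~$i$ whenever~$\hat X(s,t) \neq 0$.
\end{lemma}

\begin{proof}
For a doubly stochastic matrix~$Y$ and unit vectors~$a$ and~$b$,
expanding the square gives
\begin{equation} \label{eq:square}
\sum_{s,t} Y(s,t)\,(a(s)-b(t))^2 = 2 - 2\,a^TYb.
\end{equation}
Let~$X = \sum_i \sigma_i a_ib_i^T$ be a singular value decomposition.
Taking~$Y=X$ in~\eqref{eq:square} shows
that~$\sigma_i = a_i^TXb_i \leq 1$.
Hence~$(XX^T)^jX = \sum_i \sigma_i^{2j+1}a_ib_i^T$ converges
to~$\hat X = \sum_{i : \sigma_i = 1} a_ib_i^T$. This is a limit of
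doubly stochastic matrices, so it is doubly stochastic.
If~$\sigma_i=1$, then~$a_i^T\hat Xb_i = 1$, so for~$Y=\hat X$, $a=a_i$
and~$b=b_i$ every term on the left of~\eqref{eq:square} is zero.
\end{proof}

\subsection{Positivity}

\begin{lemma} \label{lem:positive}
Let~$F$ be a degree-$3d$ SA solution. Suppose that there are finitely
many matrices~$A_i \in \reals^{U^d \times U^d}$
and~$B_i \in \reals^{V^d \times V^d}$ such that, for all~$s,s' \in U^d$
and~$t,t' \in V^d$:
\begin{enumerate} \itemsep=0pt
\item[(a)] $F(x_{s,t}\,x_{s',t'}) = \sum_i A_i(s,s')B_i(t,t')$,
\item[(b)] if~$F(x_{s,t}\,x_{s',t'}) \neq 0$,
  then~$A_i(s,s') = B_i(t,t')$ for every~$i$.
\end{enumerate}
Then~$F(p^2) \geq 0$ for every polynomial~$p$ of degree at most~$d$.
\end{lemma}

\begin{proof}
Let~$M$ be the \emph{moment matrix}, that is, the symmetric matrix with
entries~$F(x_{s,t}\,x_{s',t'})$ whose rows~$(s,t)$ and
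columns~$(s',t')$ range over~$U^d \times V^d$. Let~$\lambda$ be a
non-zero eigenvalue of~$M$ with unit eigenvector~$W$. We regard~$W$ as
a~$U^d \times V^d$ matrix and put~$w = \sum_{s,t} W(s,t)\,x_{s,t}$. Then
\[
F(x_{s,t}\,w) = \lambda W(s,t) \quad\text{ and }\quad F(w^2) = \lambda.
\]
We claim that~$A_iW = WB_i$. By Lemma~\ref{lem:basic}(1), used in
degree~$3d$,
\begin{align*}
\lambda\,(A_iW)(s,t) &= \sum_{s'} A_i(s,s')\,F(x_{s',t}\,w)
  = \sum_{s',t'} A_i(s,s')\,F(x_{s,t'}\,x_{s',t}\,w), \\
\lambda\,(WB_i)(s,t) &= \sum_{t'} B_i(t',t)\,F(x_{s,t'}\,w)
  = \sum_{s',t'} B_i(t',t)\,F(x_{s,t'}\,x_{s',t}\,w).
\end{align*}
The two sums on the right agree term by term. Indeed,
if~$F(x_{s,t'}\,x_{s',t}\,w) \neq 0$,
then~$F(x_{s,t'}\,x_{s',t}) \neq 0$ by Lemma~\ref{lem:basic}(2), and
so~$A_i(s,s') = B_i(t',t)$ by~(b). This proves the claim. Now~(a) gives
\begin{align*}
\lambda = F(w^2)
&= \sum_i \sum_{s,s',t,t'} A_i(s,s')\,W(s',t')\,W(s,t)\,B_i(t,t') \\
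&= \sum_i \Iprod{A_iW}{WB_i} = \sum_i \|A_iW\|^2 \geq 0.
\end{align*}
Thus~$M$ is positive semidefinite, which means that~$F(p^2) \geq 0$ for
all homogeneous~$p$ of degree~$d$. A general~$p$ can be made homogeneous
by multiplying each of its monomials by a suitable power
of~$\sum_v x_{u,v}$, for some fixed~$u$. By~\eqref{eq:row} this does not
change~$F(p^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lifting}}

By Lemma~\ref{lem:product}, for each~$j$ the matrices~$(X_rX_r^T)^jX_r$
form a degree-$3d$ SA solution for~$(G,H)$. They converge by
Lemma~\ref{lem:limit}, and the conditions that define a solution are
preserved under limits. So~$\hat F$ is a solution.

Take the vectors~$a_i$ and~$b_i$ that Lemma~\ref{lem:limit} provides
for~$X_{2d}$, and put~$A_i(s,s') = a_i(ss')$ and~$B_i(t,t') = b_i(tt')$.
Since~$\hat F(x_{s,t}\,x_{s',t'}) = \hat X_{2d}(ss',tt')$, the
conclusion of that lemma is precisely~(a) and~(b) for~$\hat F$. By
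Lemma~\ref{lem:positive} we get~$\hat F(p^2) \geq 0$
whenever~$\deg(p) \leq d$, which is the case~$q=1$ of the theorem.

If~$q$ is~$x$ or~$1-x$, then~$\deg(p) \leq d-1$ and~$q^2-q = x^2-x$.
Hence~$\hat F(qp^2) = \hat F((qp)^2) \geq 0$ by
Lemma~\ref{lem:basic}(3). For every other~$q \in Q$ we
have~$\hat F(qp^2) = 0$, by the definition of a solution or by
Lemma~\ref{lem:basic}(3). \qed

\section{Graph Isomorphism} \label{sec:isomorphism}

We can now prove Theorem~6.3 of~\cite{AF}, with~$c=3$.

\begin{theorem} \label{thm:collapse}
Let~$G$ and~$H$ be graphs and let~$d$ be a positive integer. If SOS
proves in degree~$2d$ that~$G$ and~$H$ are not isomorphic, then SA
proves it in degree~$3d$.
\end{theorem}

\begin{proof}
Suppose that there is no degree-$3d$ SA proof. Lemma~\ref{lem:duality}
gives a degree-$3d$ SA solution, and Theorem~\ref{thm:lifting} lifts it
to~$\hat F$. The left-hand side of a degree-$2d$ SOS
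proof~\eqref{eq:proof} is a sum of terms~$qp^2$ with~$q \in Q$. Each
term has degree at most~$2d$, because the highest-degree parts of real
squares cannot cancel. Applying~$\hat F$ gives~$-1 \geq 0$, a
contradiction.
\end{proof}

The same holds for the primal programs, whose levels we index by
degree. The feasible points of the degree-$2d$ Lasserre relaxation are
the linear functionals~$F$ with~$F(1)=1$ and~$F(qp^2) \geq 0$
whenever~$q \in Q$ and~$\deg(qp^2) \leq 2d$. A feasible point of the
degree-$3d$ Sherali-Adams relaxation is in particular a functional~$L$
as in the proof of Lemma~\ref{lem:duality}, so it determines an SA
solution. Theorem~\ref{thm:lifting} therefore also gives the primal
form of the collapse~\cite[Corollary~6.7]{AF}.

\begin{corollary} \label{cor:primal}
If the degree-$3d$ Sherali-Adams relaxation of~$\ISO(G,H)$ is feasible,
then its degree-$2d$ Lasserre relaxation has a feasible point that is
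non-negative on all monomials.
\end{corollary}

By~\cite[Theorem~1.1]{RS}, the degree~$3d$ cannot be lowered to~$3d-1$
for any~$d$.

We end with a description of the lifting that involves no limit. It is
not needed for the results above. The \emph{support graph} of a
matrix~$X$ is the bipartite graph that joins row~$s$ to column~$t$
when~$X(s,t) \neq 0$.

\begin{proposition} \label{prop:blocks}
Let~$X$ be doubly stochastic. If~$s$ and~$t$ lie in the same connected
component of the support graph of~$X$, and this component has~$n$ rows,
then~$\hat X(s,t) = 1/n$. Otherwise~$\hat X(s,t) = 0$.
\end{proposition}

\begin{proof}
Summing the entries of~$X$ in a component~$C$ by rows and by columns
shows that~$C$ has equally many of each. Let~$a_C$ and~$b_C$ be the
indicator vectors of its rows and of its columns, scaled to unit length.
Then~$Xb_C = a_C$ and~$X^Ta_C = b_C$, so~$XX^T$ fixes~$a_C$.
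Conversely, \eqref{eq:square} with~$Y=X$ shows that every left singular
vector with singular value one is constant on each component. So
the~$a_C$ form an orthonormal basis of the space fixed by~$XX^T$. All
other eigenvalues of~$XX^T$ lie in~$[0,1)$, and
hence~$\hat X = \sum_C a_Ca_C^TX = \sum_C a_Cb_C^T$.
\end{proof}

To lift a Sherali-Adams solution to a Lasserre solution it is thus
enough to make each of its matrices uniform on the connected components
of its support.

\end{document}
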